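\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Gcal}{\mathcal G}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ine}{Ine}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Stab}{Stab}
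\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\id}{id}

\title[Automorphisms and mapping classes]{Real rational surfaces whose automorphisms realize all mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every closed non-orientable surface $M$, and for the torus, we
construct a smooth projective real rational surface with real locus $M$
whose group of biregular automorphisms maps onto the mapping class group
of $M$. The main step is a blowup along two complex conjugate lines. On a
large group of birational maps fixing these lines pointwise, a
divisor-valued homomorphism turns out to be the only obstruction to
making finitely many maps biregular at once.
\end{abstract}
\maketitle

\section{Introduction}

The ground field is $\RR$, but points and divisors are complex unless
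they are called real. For a smooth projective real surface $X$, the group
$\Aut(X)$ consists of the automorphisms defined over $\RR$. They are
required to be biregular at all complex points. Restriction to the real
locus gives a homomorphism
\begin{equation}\label{eq:restriction}
 \Aut(X)\longrightarrow\Mod(X(\RR)):=\pi_0\Diff(X(\RR))
\end{equation}
to the mapping class group. Our goal is to show that it can be surjective
for every topological type of real rational surface
(Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).

Give $\PP^1$ the real structure $z\mapsto1/\bar z$, so that its real
points form the unit circle. Let $Q:=\PP^1\times\PP^1$, with coordinates
$(z,w)$. Fix distinct points $p_1=(1,1)$, $p_2=(-1,-1)$, $p_3,\dots$ of
the torus $Q(\RR)$, and put $P_m:=\{p_1,\dots,p_m\}$. Define
\[
 W:=\{0,\infty\}\cup\{2^{\pm n}\mid n=4,5,7,11\},\qquad
 T_0:=\Bl_{\{0,\infty\}\times W}Q,\qquad T_m:=\Bl_{P_m}T_0.
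\]
These are real rational surfaces. The real locus $M_m:=T_m(\RR)$ is a
torus for $m=0$, and is the non-orientable surface of genus $m+2$ for
$m\ge1$.

Let $L^+$ and $L^-$ be the strict transforms of the lines $w=0$ and
$w=\infty$. They are disjoint and conjugate, so $L:=L^+\sqcup L^-$ has no
real point. For an effective divisor $A=\sum a_jq_j$ on $L$, the
\emph{blowup along $A$}, denoted by $T_m[A]$, is obtained by blowing up
$a_j$ times over each $q_j$, always on the strict transform of $L$. We
identify $L$ with its strict transforms. If $A$ is real, that is,
invariant under conjugation, then $T_m[A]$ is a real rational surface
with real locus $M_m$.

\begin{theorem}\label{thm:main}
For every $m\ge0$ there is a real effective divisor $A$ on $L$ such that,
for $X:=T_m[A]$, the homomorphism
\[
 \Aut(X)\longrightarrow\Mod(M_m)
\]
is surjective.
\end{theorem}

\begin{corollary}\label{cor:main}
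Let $M$ be the sphere, the torus, or any closed connected non-orientable
surface. There is a smooth projective real rational surface $X$ with
$X(\RR)\simeq M$ such that every diffeomorphism of $X(\RR)$ is isotopic
to the restriction of an automorphism of $X$.
\end{corollary}

By Comessatti's theorem \cite{Co}, a real rational surface has no other
real locus. Note that $X$ does not depend on the diffeomorphism. For
instance, one surface carries automorphisms in all the pseudo-Anosov
classes of $M$.

We write $\Ine(X,L)$ for the inertia group of $L$, the subgroup of
$\Aut(X)$ fixing every point of $L$. The real circle of the exceptional
curve over $p_j$ is denoted by $\mu_j$. A Dehn twist about a two-sided
simple closed curve $\alpha$ is denoted by $\delta_\alpha$; its direction
will not matter.

\medskip
\noindent\textbf{Outline of the proof.}
Section~\ref{sec:prelim} introduces shears. These are birational maps
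which rotate the fibers of a conic bundle having $L^+$ and $L^-$ as
sections. A shear $f$ is usually not an automorphism of any $T_m[A]$.
However, for large $A$ it is an isomorphism
\[
 T_m[A]\longrightarrow T_m[A+c(f)],
\]
where the divisor $c(f)$ does not depend on $A$. Since $L$ is fixed
pointwise, $c$ is additive under composition. Finitely many elements of
its kernel therefore act biregularly on a common blowup. In
Section~\ref{sec:inertia} we find a product of four shears which lies in
this kernel and acts on the torus as a Dehn twist.

The kernel also contains all commutators of shears. In
Section~\ref{sec:moving} we use them to move real points along arbitrary
paths. This realizes the braids of the points $p_j$ and, by induction on
$m$, the stabilizer of $\mu_m$. In Section~\ref{sec:proof} we add one or
two Dehn twists to this stabilizer and obtain the whole mapping class
group.

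The method needs conic bundles, and it gives nothing for orientable real
loci of genus at least two. Real K3 surfaces are the natural candidates
there.

\begin{question}
Is there a real projective K3 surface with connected real locus of genus
at least two for which \eqref{eq:restriction} is surjective?
\end{question}

\medskip
\noindent\textbf{Brief history and current status.}
If $E$ is a real elliptic curve with $E(\RR)$ connected, the action of
$\mathrm{GL}_2(\ZZ)$ makes \eqref{eq:restriction} surjective for
$E\times E$ and for its blowup at the origin. Their real loci have Euler
characteristic $0$ and $-1$. As far as we know, the problem of going
beyond such examples is due to Cantat; see his list of problems
\cite{Ca}. We state it as follows.

\begin{question}\label{quest:main}
Is there a smooth projective real surface $X$, with $X(\RR)$ connected of
Euler characteristic at most $-2$, for which the image of
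\eqref{eq:restriction} is the whole mapping class group, or at least has
finite index?
\end{question}

The analogous problem for birational diffeomorphisms has been solved.
These are the real birational maps which, together with their inverses,
are defined at every real point. After work of Biswas--Huisman \cite{BH}
and Huisman--Mangolte \cite{HM}, Koll\'ar and Mangolte \cite{KM} proved
the following.

\begin{theorem}[Koll\'ar--Mangolte]\label{thm:KM}
The birational diffeomorphisms of a smooth projective real rational
surface $X$ are dense in $\Diff(X(\RR))$. In particular, they realize
every mapping class.
\end{theorem}

Such maps have non-real base points, which in general cannot be removed
by any change of model \cite{DF}. For biregular automorphisms, the results
known to us concern special families. Kim \cite{Ki} determined the
mapping classes of certain quadratic automorphisms; see also \cite{RR}.
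Cantat and Dujardin \cite{CD} showed that some of Blanc's groups
\cite{Bl} act on $H^1(X(\RR),\RR)$ with a positive Lyapunov exponent.
All these automorphisms preserve a cubic curve with real points.
Theorem~\ref{thm:main} answers Question~\ref{quest:main} affirmatively,
in its strong form and for every Euler characteristic. Its proof does not
use Theorem~\ref{thm:KM}.

Two of our tools have clear precedents. Shears are versions of the
twisting maps used in \cite{BH,HM,KM} to move real points. Blanc
\cite{Bl} made several involutions biregular at once by placing their
base points on a curve which all of them fix pointwise. The inertia group
of a rational curve is likewise lifted to blowups in \cite{DOYZ}, where
an abelian quotient of it is read from the leading transverse term. Our
homomorphism $c$ is of a similar nature: for a shear, it is the divisor
of the derivative in the direction normal to $L$.

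\medskip
\noindent\textbf{Relation to the density problem.}
Moncet \cite{Mo} studied whether Theorem~\ref{thm:KM} can hold for
$\Aut(X)$, and found an obstruction in terms of volumes of real and
complex curves. Surjectivity of \eqref{eq:restriction} is a necessary
condition for such density. Corollary~\ref{cor:main} shows that this
condition excludes no topological type of rational surface. We make no
claim here about density in the identity component.

\section{Preliminaries}\label{sec:prelim}

In this section we define shears and give two criteria for a map to be
one. Throughout, $T$ is one of the surfaces $T_m$.

The blowup along an effective divisor makes sense for any smooth curve
$C$ on a smooth surface. An automorphism fixing $C$ pointwise lifts to
every such blowup, because at each step it fixes the strict transform of
$C$ pointwise, and hence fixes the next center. We will use this
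repeatedly.

Let $D$ be a smooth complex curve, and let $A^+,A^-$ be effective divisors
on $D$. Denote by $Y(A^+,A^-)$ the blowup of $D\times\PP^1$ along $A^+$ on
$D\times\{0\}$ and along $A^-$ on $D\times\{\infty\}$.

\begin{lemma}\label{lem:chain}
For a nonzero rational function $B$ on $D$, the map
$(t,v)\mapsto(t,B(t)v)$ induces an isomorphism
\[
 Y(A^+,A^-)\longrightarrow Y(A^++\dv B,\ A^--\dv B),
\]
provided the two divisors on the right are effective.
\end{lemma}

\begin{proof}
The statement is local on $D$. Let $t$ be a local parameter at a point
where $A^\pm$ have multiplicities $a^\pm$. Multiplication by a unit is an
automorphism fixing both sections pointwise, so we may assume $B=t^k$.
The surface $Y(A^+,A^-)$ is covered by charts with coordinates
\[
 \Bigl(t,\frac{v}{t^{a^+}}\Bigr),\qquad
 \Bigl(\frac{v}{t^j},\frac{t^{j+1}}{v}\Bigr)\quad(-a^-\le j<a^+),\qquad
 \Bigl(t,\frac{t^{-a^-}}{v}\Bigr).
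\]
Put $v'=t^kv$. In terms of $v'$, this is the same list with $(a^+,a^-)$
replaced by $(a^++k,a^--k)$.
\end{proof}

A \emph{ruling} of $T$ is a real morphism $t:T\to\PP^1$ whose general
fiber is a smooth rational curve, and for which $L^+$ and $L^-$ are
sections. The points of the base with a non-smooth fiber are its
\emph{singular values}. Choose a rational function $v$ on $T$ whose
divisor on the generic fiber is $L^+-L^-$. Then $\CC(T)=\CC(t,v)$, and
for $B\in\CC(t)^*$ the birational map
\[
 S_B:(t,v)\longmapsto(t,B(t)v)
\]
does not depend on the choice of $v$.

Call $B$ \emph{unimodular} if $|B|=1$ at all real points of the base.
Equivalently, the conjugate of the function $B$ is $1/B$. The conjugate of
$v$ lies in $\CC(t)^*v^{-1}$, so $S_B$ is real when $B$ is unimodular. If
a smooth fiber has real points, they form a circle, and $S_B$ rotates it
through the angle $\arg B$.

A \emph{shear} is a map $S_B$, with $B$ unimodular, such that over some
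neighborhood of the singular values $B$ has no zero or pole and $S_B$ is
an automorphism.

\begin{lemma}\label{lem:shears}
For every ruling there is an integer $N\ge1$ such that $S_B$ is a shear
whenever $B$ is unimodular and $B-1$ vanishes to order at least $N$ at
all singular values.
\end{lemma}

\begin{proof}
Work over a small disc $O$ around a singular value $t=0$. The surface
$t^{-1}(O)$ is obtained from $O\times\PP^1$ by some number $\ell$ of
blowups over $t=0$. On $O\times\PP^1$, the map $S_B$ is given by a matrix
$R\,\mathrm{diag}(B,1)R^{-1}$, where $R$ is meromorphic and independent
of $B$. For large $N$, this is an automorphism congruent to the identity
modulo $t^{\ell+1}$.

Suppose an automorphism is the identity modulo the $k$-th power of the
maximal ideal at a point, with $k\ge2$. Then it lifts to the blowup of
that point, and the lift is the identity modulo the $(k-1)$-st power of
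the maximal ideal at each point of the exceptional curve. Applying this
$\ell$ times proves the lemma.
\end{proof}

For a real rational function $\varphi$ on the base, put
\[
 e(\varphi):=\frac{1+i\varphi}{1-i\varphi}.
\]
This function is unimodular. Thus $S_{e(\varphi)}$ is a shear if $\varphi$
vanishes to order at least $N$ at the singular values. We call such a
$\varphi$ \emph{admissible}. An admissible function without real poles
can be found with any prescribed real values and first derivatives at
finitely many non-singular real points. Indeed, in a real affine
coordinate $\tau$, take a real interpolation polynomial divided by
$(\tau^2+\rho)^k$, with $\rho$ and $k$ large.

For five particular rulings of $T_0$ we need a sharper criterion. Set
\[
 b_0:=1,\qquad b_n(w):=\frac{2^{-n}-w}{1-2^{-n}w}\quad(n=4,5,7,11),
 \qquad t_n:=z\,b_n(w).
\]
For $n\ne0$, the function $b_n$ restricts to an orientation-preserving
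diffeomorphism of the unit circle. For all five values of $n$ we have
\begin{equation}\label{eq:onL}
 t_n|_{L^+}=2^{-n}z.
\end{equation}

\begin{lemma}\label{lem:five}
Each $t_n$ is a ruling of $T_0$ with singular values $0$ and $\infty$.
If $B$ is unimodular and $B(0)=1$, then
$(t_n,w)\mapsto(t_n,B(t_n)w)$ is a shear.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:chain} with $w$ as the coordinate on $D$ and $z$ as
the fiber coordinate, so that $T_0=Y(W,W)$. The divisors $W\pm\dv b_n$ are
effective. Hence $(t_n,w)$ identifies $T_0$ with
$Y(W+\dv b_n,W-\dv b_n)$. This is a blowup of $\PP^1\times\PP^1$ along
divisors on the lines $t_n=0$ and $t_n=\infty$, and $L^\pm$ are still the
strict transforms of $w=0,\infty$. The first assertion follows.

If $B$ is unimodular and $B(0)=1$, then $B(\infty)=1$. So $S_B$ is an
automorphism near these two lines and fixes them pointwise. It therefore
lifts.
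\end{proof}

\section{The inertia group}\label{sec:inertia}

In this section we describe the union of the groups $\Ine(T[A],L)$ as the
kernel of a homomorphism to an abelian group. We then show that for
$T=T_0$ it realizes $\mathrm{SL}_2(\ZZ)$ (Proposition~\ref{prop:torus}).

The phrase ``for large $A$'' will mean for all real divisors $A\ge A_0$ on
$L$, for some real effective $A_0$. Let $\Dcal(T)$ be the set of real
birational self-maps $f$ of $T$ with the following property: there is a
real divisor $c(f)$ on $L$ such that, for large $A$, the map $f$ induces
an isomorphism
\begin{equation}\label{eq:shift}
 T[A]\longrightarrow T[A+c(f)]
\end{equation}
which is the identity on $L$.

\begin{lemma}\label{lem:hom}
The following statements hold.
\begin{enumerate}
\item $\Dcal(T)$ is a group acting on $T(\RR)$ by diffeomorphisms, and
$c:\Dcal(T)\to\Div(L)$ is a well-defined homomorphism.
\item The kernel of $c$ is
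\[
 \Ical(T):=\bigcup_A\Ine(T[A],L),
\]
where $A$ runs over the real effective divisors. In particular,
$\Ical(T)$ is normal in $\Dcal(T)$ and contains all its commutators.
\item An element of $\Dcal(T_0)$ preserving $P_m$ lifts to an element of
$\Dcal(T_m)$ with the same value of $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the identity of $T$ induces an isomorphism $T[A']\to T[A'']$, then
$A'=A''$, as one sees by counting the exceptional curves over each point.
So $c(f)$ is unique. Composing and inverting the isomorphisms
\eqref{eq:shift} shows that $\Dcal(T)$ is a group and that $c$ is
additive. Both surfaces in \eqref{eq:shift} have real locus $T(\RR)$. This
proves (i).

If $c(f)=0$, then $f\in\Ine(T[A],L)$ for large $A$. Conversely, an element
of $\Ine(T[A],L)$ lifts to $T[A']$ for every $A'\ge A$. This proves (ii).
For (iii), blow up $P_m$ on both sides of \eqref{eq:shift}.
\end{proof}

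\begin{lemma}\label{lem:c}
Every shear $S_B$ of a ruling $t$ belongs to $\Dcal(T)$, and
\[
 c(S_B)=\dv(B\circ t|_{L^+})-\dv(B\circ t|_{L^-}).
\]
\end{lemma}

\begin{proof}
The divisor on the right is real, because $B$ is unimodular. We check
\eqref{eq:shift} locally over the base. Near a singular value, this divisor
is zero and $S_B$ is an automorphism fixing $L$ pointwise, so it lifts.
Near any other point, the ruling is a $\PP^1$-bundle with two disjoint
sections $L^\pm$, and Lemma~\ref{lem:chain} applies.
\end{proof}

We identify $\Mod(M_0)$ with $\mathrm{GL}_2(\ZZ)$. Commutators of shears
cannot realize a Dehn twist of the torus, since such a twist is nontrivial
in the abelianization of $\mathrm{SL}_2(\ZZ)$. The four exponents in the
definition of $W$ were chosen to overcome this.

\begin{proposition}\label{prop:torus}
The image of $\Ical(T_0)$ in $\Mod(M_0)$ contains $\mathrm{SL}_2(\ZZ)$.
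\end{proposition}

\begin{proof}
Put $\beta_j(z):=1-4^{-j}z$ and
$f_j:=\beta_j\,\beta_{j+1}^{-3}\,\beta_{j+2}^{3}\,\beta_{j+3}^{-1}$.
Consider the four functions
\begin{align*}
 F_4&:=f_0f_1=(\beta_0/\beta_4)(\beta_1/\beta_3)^{-2},\\
 F_5&:=f_1^{-1}=(\beta_1/\beta_4)^{-1}(\beta_2/\beta_3)^{3},\\
 F_7&:=(f_0f_4)^{-1}=(\beta_0/\beta_7)^{-1}(\beta_1/\beta_6)^{3}
        (\beta_2/\beta_5)^{-3}(\beta_3/\beta_4),\\
 F_{11}&:=f_4=(\beta_4/\beta_7)(\beta_5/\beta_6)^{-3}.
\end{align*}
They satisfy $F_n(0)=1$ and
\begin{equation}\label{eq:product}
 F_4F_5F_7F_{11}=1.
\end{equation}

On the circle $|z|=2^n$ we have $\beta_{n-j}(z)=1-4^j/\bar z$, and so
$|\beta_j/\beta_{n-j}|=2^{n-2j}$. Therefore $\log_2|F_n|$ is constant on
this circle, with respective values
\[
 4-4,\qquad -3+3,\qquad -7+15-9+1,\qquad 3-3.
\]
Hence $B_n(t):=F_n(2^nt)$ is unimodular. By Lemma~\ref{lem:five}, it
defines a shear $h_n$ of the ruling $t_n$. By Lemma~\ref{lem:c} and
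\eqref{eq:onL}, the part of $c(h_n)$ on $L^+$ is $\dv F_n$, and the part
on $L^-$ is its conjugate. Thus \eqref{eq:product} gives
\[
 h:=h_4h_5h_7h_{11}\in\Ical(T_0).
\]

We next compute the mapping class of $h$. For $2j<n$, the quotient
$\beta_j/\beta_{n-j}$ has one zero and no pole in the disc $|z|<2^n$.
So the degrees $d_n$ of the maps $B_n:S^1\to S^1$ are
\[
 d_4=-1,\qquad d_5=2,\qquad d_7=0,\qquad d_{11}=-2.
\]
The classes $[z],[w]$ of the two coordinate maps to $S^1$ form a basis of
$H^1(M_0,\ZZ)$, and $[t_n]=[z]+[w]$ for $n\ne0$. The shear $h_n$ fixes
this class and sends $[w]$ to $[w]+d_n([z]+[w])$. As $\sum d_n=-1$, the
map $h$ is isotopic to a Dehn twist about a real fiber $\gamma$ of $t_4$.

Finally, let $h'$ be the shear of the ruling $t_0$ defined by $B_4$. It is
isotopic to a Dehn twist about a curve meeting $\gamma$ once. Hence $h$
and $h'hh'^{-1}$ represent Dehn twists about two curves with intersection
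number $\pm1$, and these generate $\mathrm{SL}_2(\ZZ)$. Both maps lie in
$\Ical(T_0)$, by Lemma~\ref{lem:hom}(ii).
\end{proof}

\section{Moving real points}\label{sec:moving}

In this section we show that the inertia groups move real points freely
enough to control mapping classes with marked points. The continuous
families that we use lie in $\Ical(T)$, and not in the automorphism group
of any one surface.

Let $M$ be a closed surface, $G$ a subgroup of $\Diff(M)$, and
$\Conf_k(M)$ the space of ordered $k$-tuples of distinct points. We give
$G$ the $C^\infty$ topology. Call $\mathbf p\in\Conf_k(M)$
\emph{flexible} for $G$ if there are a neighborhood $O$ of $\mathbf p$ and
a continuous map
\[
 \sigma:O\longrightarrow G,\qquad \sigma(\mathbf q)(\mathbf p)=\mathbf q.
\]
The flexible tuples form an open set. It is invariant under the normalizer
of $G$ in $\Diff(M)$.

\begin{lemma}\label{lem:lifting}
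Let $U$ be the set of flexible tuples. Assume that every path in
$\Conf_k(M)$ with endpoints in $U$ is homotopic, with fixed endpoints, to
a path in $U$. Let $\phi\in\Diff(M)$ be isotopic to an element of $G$,
and suppose that $\mathbf p$ and $\phi(\mathbf p)$ lie in $U$. Then there
is $g\in G$ such that $\phi^{-1}g$ is isotopic to the identity through
diffeomorphisms fixing $\mathbf p$.
\end{lemma}

\begin{proof}
Choose an isotopy $(\phi_s)_{0\le s\le1}$ from an element $f\in G$ to
$\phi$. The path $\gamma(s):=\phi_s(\mathbf p)$ has its endpoints in $U$.
Evaluation at $\mathbf p$ is a fibration $\Diff(M)\to\Conf_k(M)$, so we
may deform the isotopy until $\gamma$ lies in $U$.

Subdivide $[0,1]$ into intervals $[s_j,s_{j+1}]$, each mapped by $\gamma$
into the domain of a map $\sigma_j$ as above. Define $g_0:=f$ and
\[
 g_s:=\sigma_j(\gamma(s))\,\sigma_j(\gamma(s_j))^{-1}g_{s_j}
 \qquad(s_j\le s\le s_{j+1}).
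\]
Then $g_s\in G$ and $g_s(\mathbf p)=\gamma(s)$. The path $\phi_s^{-1}g_s$
fixes $\mathbf p$ and joins the identity to $\phi^{-1}g_1$.
\end{proof}

\begin{lemma}\label{lem:conf}
For every $k$, all points of $\Conf_k(M_0)$ are flexible for
$\Ical(T_0)$.
\end{lemma}

\begin{proof}
We use the rulings $t_0$ and $t_4$. They have no real singular value, and
$(t_0,t_4):M_0\to S^1\times S^1$ is a diffeomorphism. Call a tuple
\emph{general} if each of $t_0,t_4$ takes $k$ distinct values on it.

Every tuple is carried to a general one by $\Dcal(T_0)$. Indeed, two
points on the same fiber of $t_0$ have distinct values of $t_4$, and
shears of $t_0$ rotate distinct fibers independently. So a suitable shear
of $t_0$ makes all the values of $t_4$ distinct. A suitable shear of $t_4$
then makes the values of $t_0$ distinct as well. Since $\Ical(T_0)$ is
normal in $\Dcal(T_0)$, it suffices to treat a general tuple
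$\mathbf q=(q_1,\dots,q_k)$.

All admissible functions in this proof are taken without real poles.
Choose $\varphi$ admissible for $t_0$, with a simple zero at each
$t_0(q_j)$, and put $h:=S_{e(\varphi)}$. Then $h(q_j)=q_j$. The
endomorphism $dh_{q_j}-\id$ has rank one, and its kernel and image are
both the tangent line to the fiber of $t_0$.

For $\psi$ admissible for $t_4$ and $s\in\RR$, the commutators
\[
 g_s:=h\,S_{e(s\psi)}\,h^{-1}S_{e(s\psi)}^{-1}
\]
form a smooth family in $\Ical(T_0)$ with $g_0=\id$. We have
\[
 \frac{d}{ds}g_s(q_j)\Big|_{s=0}=(dh_{q_j}-\id)\,\xi_j,
 \qquad \xi_j:=\frac{d}{ds}S_{e(s\psi)}(q_j)\Big|_{s=0}.
\]
By varying $\psi$, we can make the $\xi_j$ arbitrary vectors tangent to
the fibers of $t_4$. The velocities of the points $g_s(q_j)$ are then
arbitrary vectors tangent to the fibers of $t_0$. Exchanging the two
rulings gives the complementary directions.

Composing $2k$ such families, we get a smooth map $\RR^{2k}\to\Ical(T_0)$
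whose evaluation at $\mathbf q$ is a local diffeomorphism at $0$. The
inverse function theorem provides $\sigma$.
\end{proof}

\begin{proposition}\label{prop:braids}
Let $\phi$ be an orientation-preserving diffeomorphism of $M_0$ with
$\phi(P_m)=P_m$. Its lift to $M_m$ is isotopic to an element of
$\Ical(T_m)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:torus} and Lemmas~\ref{lem:lifting}
and~\ref{lem:conf}, $\phi$ is isotopic relative to $P_m$ to some
$g\in\Ical(T_0)$. The isotopy lifts to the real blowup $M_m$, and $g$ lifts
to $\Ical(T_m)$ by Lemma~\ref{lem:hom}(iii).
\end{proof}

The maps just obtained permute the circles $\mu_j$. To push a point across
these circles, we need another ruling.

\begin{lemma}\label{lem:cross}
The set of points of $M_m$ which are flexible for $\Ical(T_m)$ contains
$M_m\setminus\bigcup_j\mu_j$ and meets every $\mu_j$.
\end{lemma}

\begin{proof}
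Let $q\in M_0\setminus P_m$. Apply Lemma~\ref{lem:conf} to
$(p_1,\dots,p_m,q)$, and restrict $\sigma$ to the tuples
$(p_1,\dots,p_m,q')$. The resulting maps fix $P_m$ and lift to a
continuous family in $\Ical(T_m)$. This proves the first assertion.

Fix $j$. The curves of bidegree $(1,1)$ through $p_j$ define a real
birational morphism $\Bl_{p_j}Q\to\PP^2$. It sends the exceptional curve
to the line at infinity. It identifies the complement of the two lines of
$Q$ through $p_j$ with $\mathbb A^1\times\mathbb A^1$, compatibly with the
two projections. Consider the four points
\[
 (0,0),\qquad(0,2^4),\qquad(\infty,\infty),\qquad(\infty,2^{-4})
\]
of $Q$. They form two conjugate pairs and are blown up in $T_0$. Their
images lie in the affine plane, two on each of two parallel lines, so no
three are collinear. The pencil of conics through these images defines a
real morphism $T_m\to\PP^1$. Each of $L^\pm$ maps to a line containing
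exactly one base point, so this morphism is a ruling. The line at infinity
contains no base point, so the exceptional curve over $p_j$ is a
bisection.

Choose $q\in\mu_j$ on a smooth fiber. The real circle of this fiber meets
$\bigcup_l\mu_l$ in a finite set. Hence a suitable shear $S$ of this ruling
sends $q$ outside $\bigcup_l\mu_l$, and $S(q)$ is flexible. Since $S$
normalizes $\Ical(T_m)$, the point $q$ is flexible too.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with the facts needed about mapping class groups. Let $M$ be a
closed non-orientable surface of genus $g$. The group $\Mod(M)$ is
finitely generated \cite{Ch}. For a one-sided simple closed curve $\mu$,
let $\Stab(\mu)$ be the stabilizer of its isotopy class. If $M$ is the
real blowup of a surface $M'$ at a point $p$, with exceptional circle
$\mu$, then $\Stab(\mu)$ consists of the classes of lifts of
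diffeomorphisms of $M'$ fixing $p$. This follows from the uniqueness of
tubular neighborhoods. If $g=3$, the one-sided curve with orientable
complement is unique up to isotopy \cite{Sc}, so its stabilizer is all of
$\Mod(M)$.

A two-sided simple closed curve $\alpha$ is \emph{dual} to $\mu$ if it
meets $\mu$ transversally in one point. A regular neighborhood $K$ of
$\mu\cup\alpha$ is then a Klein bottle with one hole. One may view $K$ as
a disc blown up at two points, with $\mu$ one of the exceptional circles
and $\alpha$ the strict transform of a circle through both points. The
half twist exchanging the two points lifts to a \emph{crosscap
transposition} $u$. For suitable signs,
\begin{equation}\label{eq:slide}
 \delta_\alpha^{\pm1}u^{\pm1}\in\Stab(\mu),
\end{equation}
this product being the crosscap slide of $\mu$ along $\alpha$
\cite[\S2.2]{PS}. We say that $\alpha$ has \emph{type I} if
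$M\setminus K$ is non-orientable, and \emph{type II} otherwise.

\begin{lemma}\label{lem:generation}
Suppose that $g\ge4$ and that $M\setminus\mu$ is non-orientable. Let
$\Gamma\subset\Mod(M)$ be a subgroup containing $\Stab(\mu)$ and the Dehn
twist about some dual curve of type I. If $g=4$, assume that it also
contains the twist about some dual curve of type II. Then
$\Gamma=\Mod(M)$.
\end{lemma}

\begin{proof}
The triple $(K,\mu,\alpha)$ is unique up to homeomorphism. The closure of
$M\setminus K$ is connected with one boundary circle, and is determined by
its orientability. Every homeomorphism of that circle extends over it.
Hence $\Stab(\mu)$ is transitive on the dual curves of each type. So
$\Gamma$ contains the twists about all dual curves of type I, and about
all dual curves if $g=4$.

Present $M$ as a sphere with $g$ crosscaps in a row, the last of which has
core $\mu$. By \cite[Theorems~3.1 and~3.6]{PS}, the group $\Mod(M)$ is
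generated by elements $a_i,u_i$ $(1\le i<g)$ and $b$. Here $a_i$ is the
twist about the standard curve through the crosscaps $i,i+1$, the element
$u_i$ is their transposition, and $b$ is the twist about the standard
curve through the first four crosscaps.

For $i<g-1$, both $a_i$ and $u_i$ lie in $\Stab(\mu)$. The curve of
$a_{g-1}$ is dual of type I. Thus $a_{g-1}\in\Gamma$, and
$u_{g-1}\in\Gamma$ by \eqref{eq:slide}. The curve of $b$ is disjoint from
$\mu$ if $g\ge5$, and is dual to $\mu$ if $g=4$. In both cases
$b\in\Gamma$.
\end{proof}

The next lemma is needed only in genus four.

\begin{lemma}\label{lem:four}
The image of $\Ical(T_2)$ in $\Mod(M_2)$ contains the Dehn twist about a
curve of type I dual to $\mu_2$.
\end{lemma}

\begin{proof}
Use the real affine coordinates
\[
 x:=i\,\frac{1-z}{1+z},\qquad y:=i\,\frac{1-w}{1+w}.
\]
Then $p_1=(0,0)$, $p_2=(\infty,\infty)$ and $L^\pm=\{y=\pm i\}$. Put
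$\tau:=x/y$. The map $(\tau,w)$ presents $\Bl_{P_2}Q$ as the blowup of
$\PP^1\times\PP^1$ at two real points, lying on the fibers $\tau=\infty$
and $\tau=0$. Its exceptional curves are the strict transforms of $y=0$
and $y=\infty$. In particular $\tau$ is a ruling of $T_2$, with fiber
coordinate $w$.

Let $\tau_0$ be a real non-singular value, and let $\alpha$ be the real
circle of the fiber over it. This curve is two-sided. It is dual to
$\mu_2$, because the exceptional curve over $p_2$ is a section. The real
circle of the strict transform of $y=0$ is one-sided and misses
$\alpha\cup\mu_2$. So $\alpha$ has type I.

Choose an admissible function without real poles which is nonzero at
$\tau_0$, and divide it by $\tau-\tau_0$. We get an admissible $\varphi$
whose only real pole is a simple one at $\tau_0$. On the real circle of
the base, $B:=e(\varphi)$ takes the value $-1$ only at $\tau_0$, and there
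its derivative is nonzero. Moreover $B(0)=B(\infty)=1$. Keeping these two
values fixed, we can deform $B$ smoothly to a map of degree $\pm1$ which
equals $1$ outside a small interval around $\tau_0$. The corresponding
isotopy of the map $(\tau,w)\mapsto(\tau,B(\tau)w)$ fixes the two centers,
and so lifts to $M_2$. Hence the shear $S_B\in\Dcal(T_2)$ represents
$\delta_\alpha^{\pm1}$.

The circle $\gamma:=\{y=1\}$ misses $P_2$ and meets $\alpha$ transversally
once. By Proposition~\ref{prop:braids}, $\delta_\gamma$ is in the image of
$\Ical(T_2)$. With compatible directions, the braid relation gives
\[
 \delta_\alpha=(\delta_\gamma\delta_\alpha)\,\delta_\gamma\,
                (\delta_\gamma\delta_\alpha)^{-1}.
\]
The conjugating class is in the image of $\Dcal(T_2)$, and $\Ical(T_2)$ is
normal in $\Dcal(T_2)$. The lemma follows.
\end{proof}

We still need a map reversing the orientation of the torus. The involution
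$r(z,w):=(1/z,w)$ is such a map. It is a real automorphism of $T_0$
preserving $L$. Let $\Gcal_m$ be the group of real birational self-maps of
$T_m$ which induce automorphisms of $T_m[A]$ for all large $r$-invariant
$A$. Then
\[
 \Ical(T_m)\subset\Gcal_m,\qquad r\in\Gcal_0,
\]
and every element of $\Gcal_{m-1}$ fixing $p_m$ lifts to $\Gcal_m$. Let
$\Gamma_m$ be the image of $\Gcal_m$ in $\Mod(M_m)$.

\begin{proposition}\label{prop:all}
We have $\Gamma_m=\Mod(M_m)$ for every $m\ge0$.
\end{proposition}

\begin{proof}
For $m=0$, this follows from Proposition~\ref{prop:torus} and
$r\in\Gcal_0$. Let $m\ge1$, and assume the statement for $m-1$.

Let $U\subset M_{m-1}$ be the set of points flexible for $\Gcal_{m-1}$.
It is open. By Lemma~\ref{lem:cross}, it contains $p_m$, and its
complement is contained in a finite union of disjoint closed arcs. Any
path with endpoints in $U$ can therefore be deformed into $U$. By
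Lemma~\ref{lem:lifting} and the induction hypothesis, every
diffeomorphism of $M_{m-1}$ fixing $p_m$ is isotopic, relative to $p_m$,
to an element of $\Gcal_{m-1}$. Lifting to the blowup, we obtain
\begin{equation}\label{eq:stab}
 \Stab(\mu_m)\subset\Gamma_m.
\end{equation}
For $m=1$ the genus is three and $M_1\setminus\mu_1$ is orientable, so
\eqref{eq:stab} completes the proof.

Suppose $m\ge2$. Then $M_m\setminus\mu_m$ is non-orientable. Choose a disc
in $M_0$ containing $p_{m-1},p_m$ in its interior and no other point of
$P_m$. Let $K\subset M_m$ be its preimage. By
Proposition~\ref{prop:braids}, the lift of the half twist in this disc
belongs to $\Gamma_m$. By \eqref{eq:slide} and \eqref{eq:stab}, the group
$\Gamma_m$ then contains the twist about a curve $\alpha\subset K$ dual to
$\mu_m$.

The complement of $K$ is a torus with one hole, blown up at $m-2$ points.
If $m\ge3$, then $\alpha$ has type I. If $m=2$, it has type II, and
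Lemma~\ref{lem:four} supplies a twist of type I. In both cases,
Lemma~\ref{lem:generation} gives $\Gamma_m=\Mod(M_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a finite generating set of $\Mod(M_m)$. By
Proposition~\ref{prop:all}, it is represented by elements
$f_1,\dots,f_k$ of $\Gcal_m$. Choose one real $r$-invariant divisor $A$
which is large enough for all of them. Then $f_1,\dots,f_k$ are
automorphisms of $X=T_m[A]$, and their classes generate $\Mod(X(\RR))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Theorem~\ref{thm:main} covers the torus and the non-orientable surfaces of
genus at least three. For the sphere, take the quadric
$x_1^2+x_2^2+x_3^2=x_0^2$ and a reflection. The mapping class group of
$\PP^2(\RR)$ is trivial.

For the Klein bottle, blow up this quadric at two antipodal real points.
A half turn exchanging them acts nontrivially on $H_1(M,\ZZ/2)$. A
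reflection fixing them acts trivially on that group, and by $-1$ on
$H_1(M,\QQ)$. These two automorphisms thus give distinct nontrivial
elements of $\Mod(M)\simeq(\ZZ/2)^2$ (see \cite{Li}), and so generate it.
\end{proof}

\begin{remark}
The finite generation of $\Mod(M_m)$ is used only in the last step, to
pass from the tower of all blowups along $L$ to a single surface. The
surface $T_m$ is explicit, but $A$ depends on the paths chosen in
Lemma~\ref{lem:lifting}. The argument gives no bound for the Picard number
of $X$.
\end{remark}

\end{document}
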